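\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{Spheres in Large Simplicial Complexes\\ The Tur\'an Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest number $\ex(n,S^d)$ of $d$-simplexes in a complex on $n$ vertices which has no subcomplex homeomorphic to the $d$-sphere. For every $d\ge 3$ and all large $n$ we show that
$$\ex(n,S^d)\ge n^{d+1-(d+6)/2^{d+1}},$$
by producing complexes which contain no closed $d$-manifold at all. Together with an upper bound of Erd\H os, this determines the rate at which the loss in the exponent decays: it is $2^{-d+O(\log d)}$. Newman and Pavelka obtained a bound of this strength assuming a positive answer to Gromov's question on the number of triangulated spheres. Our bound is unconditional, and its loss agrees with theirs up to a factor $1+O(1/d)$.
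\end{abstract}

\section{Introduction}

This paper concerns a problem of N. Linial, see \cite{KLNS}, \cite{LNY}. Given a $d$-dimensional complex $S$, one asks for the largest number $\ex(n,S)$ of $d$-simplexes in a simplicial complex on $n$ vertices having no subcomplex homeomorphic to $S$. The basic case is that of the sphere. Clearly $\ex(n,S^1)=n-1$, and Brown, Erd\H os and S\'os \cite{BES} proved that $\ex(n,S^2)$ has order $n^{5/2}$. Other closed surfaces are treated in \cite{KPTZ}, \cite{Sankar}. Long, Narayanan and Yap \cite{LNY} showed that in every dimension $\ex(n,S)=O(n^{d+1-c_d})$, where $c_d>0$ depends only on $d$.

The boundary of the cross-polytope is a sphere, so a theorem of Erd\H os \cite{Erdos} gives
\begin{equation}\label{upper}
\ex(n,S^d)=O\big(n^{d+1-2^{-d}}\big).
\end{equation}
Newman and Pavelka \cite{NP} replaced $2^{-d}$ here by $2^{1-d}$. The difficulty with lower bounds is that one must avoid all triangulations of $S^d$ at once. Gromov \cite{Gromov} asked whether the number of triangulations of $S^d$ with $N$ facets grows only exponentially in $N$. Assuming that it does, Newman and Pavelka proved
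\begin{equation}\label{conditional}
\ex(n,S^d)=\Omega\big(n^{d+1-(d+1)/(2^{d+1}-2)}\big),
\end{equation}
and they conjectured that this exponent is the true one. They also proved the same bound without assumptions when only the so-called 2-LC spheres are forbidden. For all spheres, the best unconditional bound known to us is $\Omega(n^{d+1/2})$. It is obtained by joining the complexes of \cite{BES} with $d-2$ discrete sets, and its loss in the exponent does not tend to zero as $d$ grows.

Our starting point is the last section of the paper of Costa and Farber \cite{CF}. There a first moment estimate, combined with the Dehn--Sommerville relations, shows that spheres in a random complex have bounded size above the critical dimension. We use the same two tools for much denser complexes, in which the number of combinatorial types of large spheres can no longer be ignored. The Dehn--Sommerville relations force most faces of codimension two in a balanced manifold to have degree four. We show that, as a result, the manifold can be reconstructed from a very small amount of data.

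This has several consequences. Firstly, we bound the number of balanced manifolds with $N$ facets on a given vertex set (Theorem \ref{thmcount}). Secondly, we show that closed manifolds in a random balanced complex have bounded size even when the complex is almost complete on the logarithmic scale (Theorem \ref{thmsmall}). Thirdly, we obtain our main result (Theorem \ref{thmturan}): for $d\ge 3$ and all large $n$,
\begin{equation}\label{main}
\ex(n,S^d)\ \ge\ n^{d+1-(d+6)/2^{d+1}}.
\end{equation}
The complexes which give (\ref{main}) contain no closed $d$-manifold of any topological type.

By (\ref{upper}) and (\ref{main}) the loss in the exponent is $2^{-d+O(\log d)}$. We do not prove the exact exponent in (\ref{conditional}); our loss exceeds it by a factor $1+O(1/d)$. A factor of order $d$ also remains between the losses in (\ref{upper}) and (\ref{main}). A gap of the same order occurs in the Erd\H os box problem, where only the cross-polytope is forbidden and the construction of \cite{CPZ} has loss $\lceil (2^{d+1}-1)/(d+1)\rceil^{-1}$.

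Several ingredients come from earlier work. The random balanced model and the deletion step are those of \cite{NP}. Describing a triangulation by a spanning tree of its dual graph and local gluings goes back to Durhuus and Jonsson \cite{DJ}, see also \cite{BZ}. Planarity of two-dimensional links was used for enumeration by Rivasseau \cite{Riv} and by Chapuy and Perarnau \cite{CP}. Lemma \ref{lmds} is a form of Nikulin's inequality \cite{Nik}, and counting facets by their earlier neighbours is familiar from the theory of $h$-vectors, see \cite{Kalai}. The new steps are Propositions \ref{proporder} and \ref{propcode}.

\section{The model}

Throughout the paper $d\ge 3$ is fixed. The numbers $0,1,\dots,d$ are called {\it colours}. Put
$$\Lambda_m=(\Z/m)^{d+1}.$$
We identify a vector $\sigma=(\sigma(0),\dots,\sigma(d))\in\Lambda_m$ with the $d$-simplex whose vertices are the pairs $(i,\sigma(i))$. A subset of $\Lambda_m$ is identified with the simplicial complex which it generates, and its elements are called {\it facets}. A $d$-dimensional complex is {\it balanced} if its graph has a proper colouring with $d+1$ colours. All subsets of $\Lambda_m$ are balanced.

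The random complex $Y(m,p)\subset\Lambda_m$ contains each facet independently with probability $p$. We shall take $p=m^{-\gamma}$ with $\gamma>0$ constant. The abbreviation a.a.s.\ means with probability tending to one as $m\to\infty$.

By a {\it manifold} we mean a finite simplicial complex homeomorphic to a connected closed $d$-manifold, and by a {\it sphere} one homeomorphic to $S^d$. A complex is a {\it homology sphere} if the link of each face, including the empty face, has the homology of a sphere of the appropriate dimension. We use the following standard facts, see \cite{Munkres} and \cite{St}.

\begin{enumerate}
\item[(F1)] A manifold is pure and its dual graph is connected. The link of each nonempty face is a homology sphere. In particular, links of faces of codimension $1$, $2$, $3$ are pairs of points, cycles and $2$-spheres respectively. A sphere is itself a homology sphere.
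\item[(F2)] The $h$-vector $(h_0,\dots,h_q)$ of a homology sphere of dimension $q-1$ satisfies $h_t\ge 0$ and the Dehn--Sommerville relations $h_t=h_{q-t}$. Its face numbers are $f_{i-1}=\sum_t\binom{q-t}{q-i}h_t$.
\end{enumerate}

Let $M\subset\Lambda_m$ be a manifold and let $\sigma\in M$. For a colour $i$, denote by $s_i\sigma$ the unique other facet of $M$ which agrees with $\sigma$ outside the coordinate $i$. The facets $s_0\sigma,\dots,s_d\sigma$ are the neighbours of $\sigma$ in the dual graph.

For colours $i\ne j$, denote by $\ell_{ij}(\sigma)$ the number of facets of $M$, including $\sigma$, which agree with $\sigma$ outside the coordinates $i,j$. This is the degree of a face of codimension two. The link of that face is a cycle in which the colours $i$ and $j$ alternate. Hence $\ell_{ij}(\sigma)$ is even and at least $4$, and we have:

\begin{enumerate}
\item[(F3)] If $\ell_{ij}(\sigma)=4$, then these four facets take two values in the coordinate $i$ and two values in the coordinate $j$, in all four combinations. If $\ell_{ij}(\sigma)>4$, then the $i$-th coordinates of $\sigma$, $s_i\sigma$ and $s_is_j\sigma$ are distinct.
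\end{enumerate}

\section{The notion of the cost of an ordering}

In this section we attach a number to every linear ordering of the facets of a manifold. We shall see in \S\ref{prfcount} that it bounds the number of coordinates which one has to record in order to describe the manifold.

Fix an integer $K\ge 4$. A pair of colours $\{i,j\}$ is {\it long} at $\sigma$ if $\ell_{ij}(\sigma)>K$, and {\it short} otherwise. Given a linear ordering $<$ of the facets of $M$, put
$$D(\sigma)=\{i\,;\ s_i\sigma<\sigma\}.$$

\begin{definition}\label{deffree}
A facet $\sigma$ is free if there is a colour $k\in D(\sigma)$ such that, with $\pi=s_k\sigma$, at least one of the following holds.

{\rm (I)} There is a colour $l\in D(\sigma)$, $l\ne k$, such that $\{k,l\}$ is short at $\sigma$.

{\rm (II)} There are colours $i,j$ such that the three facets
$$s_j\pi,\qquad s_is_j\pi,\qquad s_ks_is_j\pi$$
precede $\sigma$, and the last of them has the same $k$-th coordinate as $\sigma$.
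\end{definition}

In both cases $\sigma$ differs from the earlier facet $\pi$ in one vertex, and this vertex already occurs in an earlier facet close to $\pi$.

\begin{definition}\label{defcost}
Put $w(\sigma)=2$ if $D(\sigma)=\emptyset$, put $w(\sigma)=0$ if $\sigma$ is free, and put $w(\sigma)=1$ in all other cases. The cost of the ordering is $\sum_{\sigma\in M}w(\sigma)$.
\end{definition}

\begin{example}{\rm
The boundary of the cross-polytope is $M=\{0,1\}^{d+1}$, and all its numbers $\ell_{ij}(\sigma)$ equal $4$. In the lexicographic ordering $D(\sigma)=\{i;\ \sigma(i)=1\}$. Every facet with $|D(\sigma)|\ge 2$ is free, so the cost is at most $d+3$, although there are $2^{d+1}$ facets.}
\end{example}

\section{The counting principle}

We now state the estimate on which the other results depend. Define
\begin{align}
\beta_d&=\frac{1}{2^{d+1}}\left(d+3+\frac{3(d+1)}{d+5}\right),\label{beta}\\
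\beta'_d&=\frac{1}{2^{d+1}}\left(d+3+\frac{3d(d+1)}{(d-1)(d+5)}\right).\label{betaprime}
\end{align}
Since $d(d+1)<(d-1)(d+5)$, one has
\begin{equation}\label{compare}
\beta_d<\beta'_d<\frac{d+6}{2^{d+1}}<1.
\end{equation}

\begin{theorem}\label{thmcount}
For every $\epsilon>0$ there is a constant $C=C(d,\epsilon)$ such that for all $m$ and $N$:
\begin{enumerate}
\item The number of spheres $M\subset\Lambda_m$ with $N$ facets is at most$$C^N\, m^{(\beta_d+\epsilon)N+d-1}.$$
\item The number of manifolds $M\subset\Lambda_m$ with $N$ facets is at most
$$C^N\, m^{(\beta'_d+\epsilon)N+d-1}.$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmksharp}{\rm
A colour preserving connected sum of $k$ boundaries of cross-polytopes has $(2^{d+1}-2)k+2$ facets and $(d+1)(k+1)$ vertices. For fixed $k$ it has $\Omega(m^{(d+1)(k+1)})$ copies in $\Lambda_m$. Therefore $\beta_d$ cannot be replaced by a number smaller than $(d+1)/(2^{d+1}-2)$, and both exponents in Theorem \ref{thmcount} are optimal up to a factor $1+O(1/d)$.}
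\end{remark}

A balanced manifold with $N$ facets has at most $N$ vertices of each colour, so it is isomorphic to a subset of $\Lambda_N$. Taking $m=N$ and using (\ref{compare}) we obtain:

\begin{corollary}
The number of isomorphism types of balanced closed $d$-manifolds with $N$ facets is at most $C^NN^{(d+6)N/2^{d+1}}$, where $C$ depends only on $d$.
\end{corollary}

Theorem \ref{thmcount} is proved in \S\ref{prfcount}, after two preparatory sections.

\section{Degrees of faces of codimension two}

For a manifold $M\subset\Lambda_m$ with $N$ facets, put
\begin{equation}\label{kappa}
\kappa(M)=\frac1N\sum_{\sigma\in M}\ \sum_{i<j}\left(1-\frac{4}{\ell_{ij}(\sigma)}\right)=\binom{d+1}{2}-\frac{4f_{d-2}(M)}{N}.
\end{equation}
The second equality holds because a face of codimension two and degree $\ell$ contributes $\ell$ terms equal to $1/\ell$. All terms of the double sum are non-negative. The next lemma shows that $\kappa(M)=O(d)$, although there are $\binom{d+1}{2}$ pairs of colours.

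\begin{lemma}\label{lmds}
If $M$ is a sphere then $\kappa(M)\le \frac{d+1}{2}$. For any manifold, $\kappa(M)\le\frac{d(d+1)}{2(d-1)}$.
\end{lemma}

\begin{proof}
Let $S$ be a homology sphere of dimension $q-1\ge 2$. By (F2),
\begin{equation}\label{nik}
f_{q-3}(S)=\frac12\sum_{t=0}^q\left[\binom t2+\binom{q-t}{2}\right]h_t\ \ge\ \frac{q(q-2)}{8}\sum_{t=0}^qh_t=\frac{q(q-2)}{8}f_{q-1}(S).
\end{equation}
If $M$ is a sphere, we take $S=M$ and $q=d+1$. Substituting in (\ref{kappa}) gives the first statement.

In general we apply (\ref{nik}) with $q=d$ to the link of each vertex and add the results. Every face of dimension $d-2$ is counted $d-1$ times and every facet $d+1$ times. Hence
$$(d-1)f_{d-2}(M)\ge\frac{d(d-2)}{8}(d+1)N,$$
and the second statement follows from (\ref{kappa}).
\end{proof}

Call a facet {\it exceptional} if two of the pairs which are long at it have a colour in common. Thus at a non-exceptional facet the long pairs are disjoint.

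\begin{lemma}\label{lmplanar}
The number of exceptional facets is at most $18\binom{d+1}{3}N/K$.
\end{lemma}

\begin{proof}
Fix three colours $i,j,k$. The facets of $M$ are partitioned according to their remaining coordinates. By (F1), each class corresponds to the set of triangles of a $2$-sphere. The three vertices of the triangle corresponding to $\sigma$ have degrees $\ell_{ij}(\sigma)$, $\ell_{ik}(\sigma)$ and $\ell_{jk}(\sigma)$ in this sphere.

If the sphere has $t$ triangles, then at most $3t/K$ of its vertices have degree greater than $K$. By planarity they span at most $9t/K$ edges. So at most $18t/K$ triangles contain two such vertices. It remains to sum over the classes and over the triples of colours.
\end{proof}

\section{Orderings of small cost}

In this section the constants implied by $O(\cdot)$ depend only on $d$.

\begin{proposition}\label{proporder}
Every manifold $M\subset\Lambda_m$ with $N$ facets has an ordering of cost at most
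$$\frac{N}{2^{d+1}}\left(d+3+\frac{6\kappa(M)}{d+5}\right)+O(N/K).$$
\end{proposition}

\begin{proof}
Choose a uniformly random linear ordering $\prec$ of the colours. For each colour $i$, choose also a uniformly random linear ordering $<_i$ of $\Z/m$. All these choices are independent. Order the facets lexicographically: $\rho<\sigma$ if $\rho(i)<_i\sigma(i)$, where $i$ is the $\prec$-first colour in which $\rho$ and $\sigma$ differ. We shall bound the expected cost.

The facets $\sigma$ and $s_i\sigma$ differ only in the colour $i$. So the event $i\in D(\sigma)$ depends only on $<_i$ and has probability $1/2$. Therefore $D(\sigma)$ is a uniformly random subset of the $d+1$ colours, independent of $\prec$.

Let $e(\sigma)$ be the number of long pairs at $\sigma$, and let $u(\sigma)$ be the number of pairs with $4<\ell_{ij}(\sigma)\le K$. Call an ordered triple $(i,j,k)$ of distinct colours {\it useful} at $\sigma$ if
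\begin{equation}\label{useful}
\ell_{ij}(\sigma)>K,\qquad \ell_{jk}(\sigma)=4,\qquad \ell_{ik}(s_j\sigma)=4.
\end{equation}
Let $G(\sigma)$ be the number of useful triples at $\sigma$. We claim that every non-exceptional facet satisfies
\begin{equation}\label{local}
2^{d+1}\,\E\, w(\sigma)\ \le\ d+3+e(\sigma)-\frac{G(\sigma)}{2(d+5)}.
\end{equation}

The left-hand side is the sum, over all sets of colours $D$, of the expectation of $w(\sigma)$ conditioned on $D(\sigma)=D$. The empty set contributes $2$. Since the long pairs are disjoint, any three colours contain a short pair. So by (I), a set with $|D|\ge 2$ contributes nothing unless it is a long pair, and such sets contribute at most $e(\sigma)$ in total.

Now condition on $D(\sigma)=\{k\}$ and on the ordering $\prec$. Let $(i,j,k)$ be a useful triple in which $j$ is the $\prec$-last of the three colours. We display only the coordinates $i,j,k$, and write
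$$\sigma=(x,y,z),\qquad \pi=s_k\sigma=(x,y,z'),\qquad s_i\sigma=(x',y,z),$$
$$s_j\sigma=(x,y',z),\qquad s_is_j\sigma=(x'',y',z).$$
Here $z'<_kz$ and $x<_ix'$. By (F3) and (\ref{useful}), the values $x,x',x''$ are distinct, and
$$s_j\pi=(x,y',z'),\qquad s_is_j\pi=(x'',y',z'),\qquad s_ks_is_j\pi=(x'',y',z).$$
Suppose that $x''<_ix$. Each of these three facets first differs from $\sigma$ in the colour $i$ or the colour $k$, and has the smaller value there. So all three precede $\sigma$, and $\sigma$ is free by (II).

The event $x''<_ix$ depends only on $<_i$, and given $x<_ix'$ its probability is $1/3$. Let $g_k$ be the number of useful triples $(i,j,k)$ with this value of $k$ in which $j$ is $\prec$-last. Their pairs $\{i,j\}$ are disjoint and avoid $k$. Hence $g_k\le d/2$, and the corresponding $g_k$ events are conditionally independent. The conditional probability that $\sigma$ is not free is therefore at most
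$$\left(\frac23\right)^{g_k}\le\frac{2}{g_k+2}=1-\frac{g_k}{g_k+2}\le 1-\frac{2g_k}{d+4}\le 1-\frac{3g_k}{2(d+5)}.$$
In a given triple, $j$ is $\prec$-last with probability $1/3$. Thus $\sum_k\E\, g_k=G(\sigma)/3$, and the one-element sets contribute at most $d+1-G(\sigma)/(2(d+5))$. This proves (\ref{local}).

Next we show that
\begin{equation}\label{sumG}
\sum_\sigma G(\sigma)\ \ge\ 2(d-1)\sum_\sigma e(\sigma)-4\sum_\sigma u(\sigma)-O(N/K).
\end{equation}
Let $Q$ be the set of quadruples $(\sigma,i,j,k)$, with $i,j,k$ distinct, such that $\{i,j\}$ is long at $\sigma$. Then $|Q|=2(d-1)\sum_\sigma e(\sigma)$. Let $Q_1\subset Q$ be defined by $\ell_{jk}(\sigma)>4$, and $Q_2\subset Q$ by $\ell_{ik}(s_j\sigma)>4$. Then
$$\sum_\sigma G(\sigma)\ge|Q|-|Q_1|-|Q_2|.$$
Since $\ell_{ij}(s_j\sigma)=\ell_{ij}(\sigma)$, the map $(\sigma,i,j,k)\mapsto(s_j\sigma,j,i,k)$ is a permutation of $Q$. It carries $Q_2$ onto $Q_1$, so $|Q_2|=|Q_1|$.

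Suppose that $(\sigma,i,j,k)\in Q_1$ and that $\sigma$ is not exceptional. Then $\{j,k\}$ is short, so it is one of the pairs counted by $u(\sigma)$, and $i$ is determined by $j$. Thus $\sigma$ occurs in at most $2u(\sigma)$ elements of $Q_1$. By Lemma \ref{lmplanar} the exceptional facets occur in $O(N/K)$ elements. This gives (\ref{sumG}).

For an exceptional facet both sides of (\ref{local}) are $O(1)$. Summing (\ref{local}) and using Lemma \ref{lmplanar} and (\ref{sumG}), we find
\begin{align*}
2^{d+1}\,\E\sum_\sigma w(\sigma)&\le (d+3)N+\sum_\sigma\left[e(\sigma)-\frac{(d-1)e(\sigma)-2u(\sigma)}{d+5}\right]+O(N/K)\\
&=(d+3)N+\frac{2}{d+5}\sum_\sigma\big[u(\sigma)+3e(\sigma)\big]+O(N/K).
\end{align*}
Finally, a pair counted by $u(\sigma)$ has $\ell_{ij}(\sigma)\ge 6$ and contributes at least $1/3$ to the double sum in (\ref{kappa}). A long pair contributes at least $1-4/K$. Hence
$$\sum_\sigma\big[u(\sigma)+3e(\sigma)\big]\le 3\kappa(M)N+O(N/K).$$
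So the expected cost satisfies the stated bound, and therefore some ordering does.
\end{proof}

\section{Proof of Theorem \ref{thmcount}}\label{prfcount}

It remains to show that a manifold with an ordering of small cost has a short description. We record differences of coordinates rather than the coordinates themselves. This allows separate parts of the manifold to be reconstructed independently and joined later.

\begin{proposition}\label{propcode}
There is a constant $C=C(d,K)$ such that, for all $m$, $N$ and $W$, at most $C^Nm^{W+d-1}$ manifolds $M\subset\Lambda_m$ with $N$ facets have an ordering of cost at most $W$.
\end{proposition}

\begin{proof}
Fix such a manifold and such an ordering. We first construct a spanning tree $T$ of the dual graph, going through the facets in increasing order. Let $H_\sigma$ be the subgraph of the dual graph induced on the facets preceding $\sigma$. Let $t(\sigma)$ be the number of components of $H_\sigma$ which contain a neighbour of $\sigma$. We add to $T$ one edge from $\sigma$ to each of these components.

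If $t(\sigma)=1$ and $\sigma$ is free, we choose the edge joining $\sigma$ to the facet $\pi$ of Definition \ref{deffree}, and call it a {\it free edge}. All other edges of $T$ are called {\it paid}. By induction, the edges added before $\sigma$ form a spanning forest of $H_\sigma$ with the same components as $H_\sigma$. Since the dual graph is connected, $T$ is a spanning tree.

Let $a$ be the number of facets with $D(\sigma)=\emptyset$, that is, with $t(\sigma)=0$. Let $b$ be the number of facets with $w(\sigma)=1$, so that $2a+b\le W$. Adding $\sigma$ changes the number of components by $1-t(\sigma)$, and therefore
$$\sum_{t(\sigma)\ge 2}(t(\sigma)-1)=a-1.$$
As $t\le 2(t-1)$ for $t\ge 2$, the number of paid edges is at most
\begin{equation}\label{paid}
b+\sum_{t(\sigma)\ge 2}t(\sigma)\ \le\ b+2(a-1)\ \le\ W-2.
\end{equation}

For each pair of colours $\{k,l\}$, give every facet a {\it $\{k,l\}$-tag} in $\{1,\dots,K\}$. We require that if $\{k,l\}$ is short at $\sigma$, then the facets agreeing with $\sigma$ outside $\{k,l\}$ have distinct $\{k,l\}$-tags. This is possible since there are at most $K$ of them.

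The {\it code} of $M$ consists of three parts.

(1) The tree $T$, as an abstract rooted plane tree with the following decorations. Each node carries its tags. Each edge carries the colour in which its two facets differ, and a mark saying whether it is paid or free. For a free edge we also record which end is $\pi$ and which of (I), (II) holds. In case (I) we record the colour $l$ and the $\{k,l\}$-tag of $s_l\sigma$. In case (II) we record the colours $i,j$.

(2) For each paid edge, oriented away from the root, the difference of its two facets in the coordinate where they differ. This is an element of $\Z/m$.

(3) The facet at the root, which is an element of $\Lambda_m$.

There are at most $4^N$ rooted plane trees with $N$ nodes, and each node and edge has a bounded number of possible decorations. So part (1) has at most $C^N$ values. By (\ref{paid}) the number of codes is at most $C^N\cdot m^{W-2}\cdot m^{d+1}$.

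We now show that the code determines $M$. Call an edge of $T$ {\it solved} if the difference in $\Lambda_m$ of its two facets has been found. At the start the paid edges are solved. A {\it cluster} is a component of the forest formed by all the nodes and the solved edges. Within a cluster the difference of any two facets is known. In particular, we know in which coordinates they agree.

Consider an unsolved edge, of colour $k$, joining $\pi$ to $\sigma$. We try to solve it by searching in the cluster of $\pi$.

In case (I) we look for a node which agrees with $\pi$ outside $\{k,l\}$ and has the recorded $\{k,l\}$-tag. By the choice of the tags, the only facet of $M$ with these properties is $\rho=s_l\sigma$.

In case (II) we look successively for $s_j\pi$, $s_is_j\pi$ and $\rho=s_ks_is_j\pi$. Each of them is the only facet of $M$ which differs from the previous one in exactly the prescribed coordinate.

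If the search succeeds, then in both cases $\rho(k)=\sigma(k)$. Thus $\sigma(k)-\pi(k)=\rho(k)-\pi(k)$ is known, and the edge becomes solved. The search uses only the code and the differences already found; it does not use the ordering.

As long as unsolved edges remain, the search succeeds for at least one of them. Indeed, take the unsolved edge whose end $\sigma$ is earliest in the ordering. All edges of $T$ between facets preceding $\sigma$ are then solved. So the component of $\pi$ in $H_\sigma$ lies in the cluster of $\pi$. In case (I), the facet $s_l\sigma$ belongs to this component because $t(\sigma)=1$. In case (II), the three required facets belong to it because they form a path in $H_\sigma$ starting from $\pi$.

Hence all edges are eventually solved, and part (3) of the code then determines every facet of $M$.
\end{proof}

To prove Theorem \ref{thmcount}, choose $K=K(d,\epsilon)$ so large that the error term in Proposition \ref{proporder} is at most $\epsilon N$. By Lemma \ref{lmds}, (\ref{beta}) and (\ref{betaprime}), every sphere with $N$ facets has an ordering of cost at most $(\beta_d+\epsilon)N$. Likewise every manifold has an ordering of cost at most $(\beta'_d+\epsilon)N$. Both statements now follow from Proposition \ref{propcode}. \qed

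\section{Spheres and manifolds in dense complexes}

We first apply Theorem \ref{thmcount} to the random complex $Y(m,m^{-\gamma})$. When $\gamma<1$, this complex has a.a.s.\ far more faces of dimension $d$ than of dimension $d-1$. In the language of \cite{CF} its critical dimension is $d$, and the size bounds proved there concern the opposite regime. Nevertheless its spheres remain small until $\gamma$ is exponentially small in $d$.

\begin{theorem}\label{thmsmall}
Let $Y=Y(m,m^{-\gamma})$. If $\gamma>\beta_d$, then a.a.s.\ every sphere contained in $Y$ has at most $(d-1)/(\gamma-\beta_d)$ facets. If $\gamma>\beta'_d$, then a.a.s.\ every manifold contained in $Y$ has at most $(d-1)/(\gamma-\beta'_d)$ facets.
\end{theorem}

\begin{proof}
Let $\beta$ stand for $\beta_d$ in the case of spheres and for $\beta'_d$ in the case of manifolds. Fix an integer $N_0\ge1$ and a number $0<\epsilon<\gamma-\beta$. By Theorem \ref{thmcount}, for large $m$ the expected number of spheres (or manifolds) in $Y$ with at least $N_0$ facets is at most
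\begin{equation}\label{moment}
m^{d-1}\sum_{N\ge N_0}\left(Cm^{\beta+\epsilon-\gamma}\right)^N\ \le\ 2C^{N_0}\,m^{d-1-N_0(\gamma-\beta-\epsilon)}.
\end{equation}
Let $N_0$ be the least integer greater than $(d-1)/(\gamma-\beta)$. For small $\epsilon$ the exponent on the right is negative, and the Markov inequality gives the result.
\end{proof}

Next we remove the small spheres and obtain the main result.

\begin{theorem}\label{thmturan}
Let $d\ge 3$.
\begin{enumerate}
\item As $n\to\infty$, one has $\ex(n,S^d)\ge n^{d+1-\beta_d-o(1)}$.
\item For all large $n$ there is a simplicial complex on $n$ vertices which has at least
$$n^{d+1-(d+6)/2^{d+1}}$$
simplexes of dimension $d$, and which has no subcomplex homeomorphic to a closed $d$-manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta$ be as in the previous proof, fix $\gamma\in(\beta,1)$, and put $m=\lfloor n/(d+1)\rfloor$. The expected number of facets of $Y=Y(m,m^{-\gamma})$ is $m^{d+1-\gamma}$. By (\ref{moment}) with $N_0=1$, the expected number of spheres (or manifolds) in $Y$ is $o(m^{d-1})$. So for large $m$ there is an outcome in which the number of facets exceeds the number of spheres (or manifolds) by at least $\frac12m^{d+1-\gamma}$.

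Delete one facet from each sphere (or manifold) of this outcome. Take the complex generated by the remaining facets, and add isolated vertices to bring their number up to $n$. A subcomplex homeomorphic to a closed $d$-manifold is generated by its facets, and each of its components is a manifold. Hence the resulting complex contains no sphere (or no closed $d$-manifold), and it has $\Omega(n^{d+1-\gamma})$ facets.

Statement 1 follows since $\gamma>\beta_d$ is arbitrary. For statement 2 we use (\ref{compare}) to choose $\gamma$ with $\beta'_d<\gamma<(d+6)/2^{d+1}$.
\end{proof}

Since $\beta_3=15/32$, $\beta_4=13/48$, and $(d+6)/2^{d+1}<1/2$ for $d\ge 4$, statement 1 improves on the bound $n^{d+1/2}$ in every dimension $d\ge 3$. Combining statement 2 with (\ref{upper}) gives the following.

\begin{corollary}\label{corrate}
For $d\ge 3$ write $\ex(n,S^d)=n^{d+1-\lambda_d(n)}$. Then
$$\frac{1}{2^{d}}\ \le\ \liminf_{n\to\infty}\lambda_d(n)\ \le\ \limsup_{n\to\infty}\lambda_d(n)\ \le\ \frac{d+6}{2^{d+1}}.$$
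In particular, both limits are $2^{-d+O(\log d)}$ as $d\to\infty$.
\end{corollary}

Statement 2 applies to every $d$-dimensional complex $S$ which contains a closed $d$-manifold. It follows that the universal exponent $c_d$ of \cite{LNY} cannot exceed $(d+6)/2^{d+1}$.

\vskip 0.4cm
{\bf Question:} {\it Does Theorem \ref{thmcount} hold with $(d+1)/(2^{d+1}-2)$ in place of $\beta_d$, if the term $d-1$ in the exponent is replaced by $d+1$?}

By Remark \ref{rmksharp} this would be best possible. The excess in our proof comes from the facets with $D(\sigma)=\emptyset$ and from the long pairs.

\vskip 0.4cm
{\bf Question:} {\it Is $2^d\liminf_n\lambda_d(n)$ unbounded as $d\to\infty$?}

The conjecture of \cite{NP} predicts that it is. A proof that $2^d\limsup_n\lambda_d(n)$ is bounded would determine the loss in the Erd\H os box problem up to a constant factor.

\begin{thebibliography}{99}

\bibitem{BZ} B. Benedetti and G. M. Ziegler, On locally constructible spheres and balls, Acta Math. 206 (2011), 205--243.

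\bibitem{BES} W. G. Brown, P. Erd\H os and V. T. S\'os, On the existence of triangulated spheres in 3-graphs, and related problems, Period. Math. Hungar. 3 (1973), 221--228.

\bibitem{CP} G. Chapuy and G. Perarnau, On the number of coloured triangulations of $d$-manifolds, Discrete Comput. Geom. 65 (2021).

\bibitem{CPZ} D. Conlon, C. Pohoata and D. Zakharov, Random multilinear maps and the Erd\H os box problem, Discrete Analysis (2021).

\bibitem{CF} A. Costa and M. Farber, Large random simplicial complexes, III: the critical dimension, J. Knot Theory Ramifications 26 (2017), 1740010; arXiv:1512.08714.

\bibitem{DJ} B. Durhuus and T. Jonsson, Remarks on the entropy of 3-manifolds, Nuclear Phys. B 445 (1995), 182--192.

\bibitem{Erdos} P. Erd\H os, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{Gromov} M. Gromov, Spaces and questions, Geom. Funct. Anal., Special Volume (2000), 118--161.

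\bibitem{Kalai} G. Kalai, A simple way to tell a simple polytope from its graph, J. Combin. Theory Ser. A 49 (1988), 381--383.

\bibitem{KLNS} P. Keevash, J. Long, B. Narayanan and A. Scott, A universal exponent for homeomorphs, Israel J. Math. 243 (2021).

\bibitem{KPTZ} A. Kupavskii, A. Polyanskii, I. Tomon and D. Zakharov, The extremal number of surfaces, Int. Math. Res. Not. (2022).

\bibitem{LNY} J. Long, B. Narayanan and C. Yap, Simplicial homeomorphs and trace-bounded hypergraphs, Discrete Analysis (2022).

\bibitem{Munkres} J. R. Munkres, Topological results in combinatorics, Michigan Math. J. 31 (1984), 113--128.

\bibitem{NP} A. Newman and M. Pavelka, A conditional lower bound for the Tur\'an number of spheres, arXiv preprint (2024).

\bibitem{Nik} V. V. Nikulin, On the classification of arithmetic groups generated by reflections in Lobachevsky spaces, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 113--142.

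\bibitem{Riv} V. Rivasseau, Spheres are rare, Europhys. Lett. 102 (2013), 61001.

\bibitem{Sankar} M. Sankar, The Tur\'an number of surfaces, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{St} R. P. Stanley, Combinatorics and Commutative Algebra, second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
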